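\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}

\title{Eigenvalues of unistochastic and orthostochastic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $N$, the eigenvalues of unistochastic matrices of size $N$ fill the same subset of the complex plane as those of orthostochastic matrices. This was conjectured by \.Zyczkowski, Ku\'s, S{\l}omczy\'nski and Sommers. The common set is star-shaped, and near each primitive $N$-th root of unity it coincides with the region bounded by the $N$-hypocycloid. On the other hand, the interpolation arc proposed as its boundary between the $N$-th and $(N-1)$-th roots of unity lies in the interior, apart from finitely many points. As a consequence the conjectured shape of the set is incorrect for $N=4$.
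\end{abstract}

\section{Introduction}

Take a unitary matrix $U$ of size $N$ and replace each entry by its squared modulus, $B(U)_{jk}=|U_{jk}|^2$. The resulting matrix is {\sl bistochastic}: its entries are non-negative and all its row and column sums equal one. Matrices of this form are called {\sl unistochastic}, and {\sl orthostochastic} if $U$ can be chosen real. The three classes satisfy $\Omega_N^O\subseteq\Omega_N^U\subseteq\Omega_N^B$, with strict inclusions for $N\ge3$ \cite{MO}.

The matrix $B(U)$ governs a quantum system which is measured in a fixed basis after every step. It also gives the classical dynamics associated with a quantum graph \cite{Ta}. Its eigenvalues determine the rates and the frequencies of relaxation, so one would like to know which complex numbers can occur.

Let $\Sigma_N^O\subseteq\Sigma_N^U\subseteq\Sigma_N^B$ be the {\sl supports of the spectra}, that is, the sets of all eigenvalues of the matrices in each class. \.Zyczkowski, Ku\'s, S{\l}omczy\'nski and Sommers \cite{ZKSS} constructed orthostochastic matrices whose eigenvalues run along hypocycloids and along certain arcs joining their corners. From numerical evidence they conjectured that
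\begin{equation}\label{conj}
\Sigma_N^O=\Sigma_N^U=\tilde G_N ,
\end{equation}
where $\tilde G_N$ is the region enclosed by these curves. The two equalities are problems (e) and (d) of their closing list.

In this work we prove the first equality for all $N$ and disprove the second one for $N=4$. The first equality follows from a stronger statement: the minimum of the smallest singular value of $B(U)-C$, taken on vectors with zero sum, is attained at a real $U$ for every operator $C$. The key observation is that a minimiser with a positive value produces a linear pencil of normal matrices. Such a pencil can be made real by a theorem of Helton--Vinnikov type. We also determine a part of the boundary exactly, for every $N$.

Section II fixes the notation and recalls earlier results. The equality of the supports is proved in section III. Section IV concerns their boundary, and section V lists questions which remain open. The statement on pencils and two local computations are proved in the appendices.

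\section{Bistochastic and unistochastic matrices}

\subsection{General properties}

For $v\in\C^N$ and $D=\diag(v)$, the vector $B(U)v$ is the diagonal of $UDU^\dagger$, and $B(U)^Tv$ is the diagonal of $U^\dagger DU$. Both $B(U)$ and its transpose preserve the space
\[
E=\Big\{v\in\C^N:\ \sum_j v_j=0\Big\}.
\]
We write $b(U)$ for the restriction of $B(U)$ to $E$. For a linear operator $C$ on $E$ put
\begin{equation}
m^U(C)=\min_{U\in U(N)}\sigma_{\min}\big(b(U)-C\big),\qquad
m^O(C)=\min_{O\in O(N)}\sigma_{\min}\big(b(O)-C\big),
\end{equation}
where $\sigma_{\min}$ is the smallest singular value. These functions are continuous and $m^U\le m^O$. The spectrum of $B(U)$ consists of $1$ and the spectrum of $b(U)$, and $1$ is itself an eigenvalue of $b(\I)$. Hence $\lambda\in\Sigma_N^U$ if and only if $m^U(\lambda\I)=0$, and similarly for $\Sigma_N^O$.

\subsection{Spectra of bistochastic and unistochastic matrices}

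The set $\Sigma_N^B$ contains the regular $k$-gons spanned by the $k$-th roots of unity, $k\le N$. It equals their union for $N=4$ \cite{LPK}, but not for $N=5$ \cite{MR}. Verbeken and Ginis \cite{VG} recently determined $\Sigma_5^B$ and proved equality for $N=6$ and $N\ge450$.

In the unistochastic case the polygons are replaced by hypocycloids,
\begin{equation}
h_N(\phi)=\frac1N\big[(N-1)e^{i\phi}+e^{-i(N-1)\phi}\big].
\end{equation}
Let $H_N$ be the closed region bounded by this curve, with $H_2=[-1,1]$. One has
\begin{equation}\label{polar}
|h_N|^2=1-\frac{2(N-1)}{N^2}(1-\cos N\phi),\qquad
\im(\bar h_Nh_N')=\frac{(N-1)(N-2)}{N^2}(1-\cos N\phi).
\end{equation}
Thus $H_N$ is star-shaped with respect to $0$. For $N\ge3$, a circle centred at $0$ with radius slightly below one meets it in a single arc near each corner.

The curve $h_N$ lies in $\Sigma_N^O$ \cite[Appendix B]{ZKSS}; for its interior, \cite{ZKSS} gave numerical support. In the opposite direction, Rajchel-Mieldzio\'c, Korzekwa, Pucha{\l}a and \.Zyczkowski \cite{RKPZ} proved that {\sl if $U$ is a circulant unitary matrix, then all eigenvalues of $B(U)$ belong to $H_N$}.

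Two more orthostochastic families were used in \cite[Appendix D]{ZKSS}. The first one, $B_N(c)$, interpolates between cycles of lengths $N-1$ and $N$. Here $N\ge4$, $c\in[0,1]$ and $s=1-c$. The non-zero entries are $B_{j,j+1}=1$ for $j\le N-3$, together with
\begin{equation}\label{BN}
B_{N,1}=1,\qquad B_{N-2,N-1}=B_{N-1,N}=c,\qquad B_{N-2,N}=B_{N-1,N-1}=s .
\end{equation}
The second one has size four:
\begin{equation}\label{Bprime}
B'=\begin{bmatrix}0&1&0&0\\ a_1^2&0&a_3^2&a_2^2\\ a_3^2&0&a_2^2&a_1^2\\ a_2^2&0&a_1^2&a_3^2\end{bmatrix},
\qquad a_1+a_2+a_3=-1,\quad a_1a_2+a_2a_3+a_3a_1=0,
\end{equation}
with real $a_j$. Let $\Gamma$ and $\Gamma'$ be the sets of all eigenvalues of the families $B_4(c)$ and $B'$. We take $\tilde G_4$ to be the union of the segments $[0,\lambda]$ with $\lambda\in H_2\cup H_3\cup H_4\cup\Gamma\cup\Gamma'$. This set contains every region bounded by the curves in question.

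\section{Equality of the supports}

\subsection{The main result}

{\bf Theorem 1.} {\sl For every $N\ge2$ and every linear operator $C$ on $E$,}
\begin{equation}
m^U(C)=m^O(C).
\end{equation}

\noindent{\bf Corollary 2.} {\sl For every $N\ge2$ one has $\Sigma_N^O=\Sigma_N^U$. This set, denoted by $\Sigma_N$, is star-shaped with respect to $0$ and contains $H_2,\dots,H_N$.}

\medskip

For $N=2$ the two classes of matrices coincide and $\Sigma_2=[-1,1]$, so we assume $N\ge3$. The cases $m^U(C)>0$ and $m^U(C)=0$ need different arguments. We begin with the tool which reduces the second case to the first.

\subsection{$T$-transforms and star-shapedness}

Let $P_{jk}$ be the transposition of two coordinates. A {\sl $T$-transform} is a matrix $(1-\tau)\I+\tau P_{jk}$ with $\tau\in[0,1]$; we also regard it as an operator on $E$. Such matrices were used by Tsing \cite{Ts} and by Cheung and Tsing \cite{CT} to prove star-shapedness of generalised numerical ranges. Related arguments for orbits of rotation groups appear in \cite{LNT}. We adapt the idea to a determinant.

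\medskip

\noindent{\bf Lemma 3.} {\sl If $m^O(C)=0$, then $m^O(TC)=0$ for every $T$-transform $T$, and $m^O(rC)=0$ for all $r\in[0,1]$.}

\medskip

\noindent{\bf Proof.} Choose $O$ such that $b(O)-C$ is singular. Let $G(\alpha)$ be the rotation by $\alpha$ in the coordinate plane $(j,k)$ on which $T$ acts. Then
\[
B\big(G(\alpha)O\big)=B_0+(e_j-e_k)(p\cos2\alpha+q\sin2\alpha)^T .
\]
Here $B_0$ is $B(O)$ with rows $j$ and $k$ replaced by their average, $p_l=(O_{jl}^2-O_{kl}^2)/2$ and $q_l=O_{jl}O_{kl}$. Consider
\[
f(x,y)=\det\nolimits_E\big[B_0+(e_j-e_k)(xp+yq)^T-TC\big].
\]
The perturbation has a fixed one-dimensional range, so $f:\R^2\to\C$ is affine. Since $TB(O)=B_0+(1-2\tau)(e_j-e_k)p^T$, it vanishes at the point $(1-2\tau,0)$ of the closed unit disc.

Suppose that $F(O')=\det(b(O')-TC)$ has no zero on $O(N)$. Then $f$ has no zero on the unit circle, so its zero set contains no line through $(1-2\tau,0)$. Therefore $f$ is an affine bijection, and its winding number along the circle is $\pm1$. It follows that $F$ winds $\pm2$ times around zero along the loop $G(\alpha)O$, $0\le\alpha\le2\pi$. But $\pi_1(SO(N))=\mathbb Z_2$ for $N\ge3$, so a nowhere vanishing function has winding number zero along every loop. This contradiction gives $m^O(TC)=0$.

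For $u\ge0$ each matrix $\exp[-u(\I-P_{jk})]$ is a $T$-transform, and $\sum_{j<k}(\I-P_{jk})$ acts on $E$ as $N\I$. By the Lie product formula, $e^{-uN}\I$ is a limit of products of $T$-transforms on $E$. The second claim follows by continuity of $m^O$. $\Box$

\subsection{Normal pencils}

By a {\sl pencil} we mean a matrix whose entries are polynomials of degree at most one in a real variable $t$.

\medskip

\noindent{\bf Lemma 4.} {\sl Let $X_1(t),X_2(t)$ be Hermitian pencils which commute for every real $t$. Then there are commuting real symmetric pencils $S_1(t),S_2(t)$ of the same size such that}
\[
\det\big(z-S_1(t)-iS_2(t)\big)=\det\big(z-X_1(t)-iX_2(t)\big)\quad\text{\sl for all } z \text{ \sl and } t.
\]

This is a form of the Helton--Vinnikov theorem \cite{HV} for space curves, for which see \cite{SV,HK}. Appendix \ref{app:pencil} derives the version needed here from Hanselka's construction \cite{Ha}.

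\medskip

\noindent{\bf Proposition 5.} {\sl If $m^U(C)>0$, then $m^O(C)=m^U(C)$.}

\medskip

\noindent{\bf Proof.} Let $\mu=m^U(C)$ be attained at $U$. Take unit singular vectors $v,y\in E$, so that
\begin{equation}\label{sing}
(b(U)-C)v=\mu y,\qquad (b(U)-C)^\dagger y=\mu v .
\end{equation}
Put $D=\diag(v)$, $Y=\diag(y)$ and $A=UDU^\dagger$. We shall find an orthogonal $O$ with $B(O)v=B(U)v$. This gives $m^O(C)\le\mu$, as required.

{\sl Step 1: the pencil.} For Hermitian $K$ the function $\epsilon\mapsto\|(b(e^{i\epsilon K}U)-C)v\|^2$ has a minimum at zero. Its derivative there equals
\[
2\mu\re\tr\big(iY^\dagger[K,A]\big)=2\mu\re\big(i\tr K[A,Y^\dagger]\big).
\]
This vanishes for all $K$, so $[A,Y^\dagger]$ is Hermitian: $[A,Y^\dagger]=[Y,A^\dagger]$. Since $A$ and $Y$ are normal, the pencil
\begin{equation}
M(t)=A+itY
\end{equation}
is normal for every real $t$.

{\sl Step 2: repeated entries of $y$.} Divide the indices into classes $J$ on which $y$ takes a constant value $y_J$. We claim that each diagonal block $A_{JJ}$ is scalar.

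Let $R$ be any unitary matrix commuting with $Y$, and put $X=b(RU)-C$. Since $R^\dagger YR=Y$, we have $B(RU)^Ty=B(U)^Ty$, so $X^\dagger y=\mu v$. On the other hand $\sigma_{\min}(X)\ge\mu$ by the definition of $\mu$. Hence $y$ minimises $\|X^\dagger\cdot\|$ on the unit sphere of $E$. This gives $XX^\dagger y=\mu^2y$, that is, $Xv=\mu y$.

The diagonal of $RAR^\dagger$ therefore equals $Cv+\mu y$ for every such $R$. As $R$ is arbitrary within each class, the numerical range of $A_{JJ}$ is a single point. Thus $A_{JJ}=a_J\I$.

{\sl Step 3: passing to a real matrix.} Apply Lemma 4 to the Hermitian real and imaginary parts of $M(t)$. We obtain a normal pencil $M'(t)=S_1(t)+iS_2(t)=A'+itY'$ with the same characteristic polynomial as $M(t)$.

Each of the matrices $A'$ and $Y'$ has commuting real symmetric real and imaginary parts, so each is diagonalised by a real orthogonal matrix. Taking $t=0$ and $t\to\infty$ shows that they have the same spectra as $A$ and $Y$. After a real orthogonal change of basis we may assume that $Y'=Y$. Then $A'=ODO^T$ for some $O\in O(N)$.

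By Step 2 and first-order perturbation theory for $iY+A/t$, exactly $|J|$ eigenvalues of $M(t)$ have the form $ity_J+a_J+o(1)$ as $t\to\infty$. The same holds for $M'(t)$. Let $\Pi_J(t)$ be the corresponding spectral projection of $M'(t)$. It tends to the coordinate projection $\Pi_J$, and normality gives
\[
\big\|\big(A'-a_J+it(Y-y_J)\big)\Pi_J(t)\big\|\to0 .
\]
Multiply on the left by $\Pi_J$, which annihilates $Y-y_J$, and pass to the limit. The result is $A'_{JJ}=a_J\I$. So $A'$ and $A$ have the same diagonal, which means that $B(O)v=B(U)v$. $\Box$

\subsection{Proof of Theorem 1 and Corollary 2}

It remains to show that $m^U(C)=0$ implies $m^O(C)=0$. Suppose first that $C$ is invertible. Since $\|b(U)\|\le1$, there is a largest $r_*\ge1$ with $m^U(r_*C)=0$. For $r>r_*$ Proposition 5 gives $m^O(rC)=m^U(rC)$. By continuity $m^O(r_*C)=0$, and Lemma 3 yields $m^O(C)=0$.

For a general $C$, choose $U$ and $v\ne0$ with $b(U)v=Cv$. The map $U'\mapsto b(U')v$ is real analytic on the connected group $U(N)$, and it is non-zero at $\I$. So $b(U')v\neq0$ for some $U'$ arbitrarily close to $U$. For such $U'$, invertible operators are dense in the affine space $\{C':C'v=b(U')v\}$. Thus $C$ is a limit of invertible operators $C'$ with $m^U(C')=0$, and $m^O(C)=0$ by continuity. This proves Theorem 1.

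Taking $C=\lambda\I$ gives $\Sigma_N^O=\Sigma_N^U$, and Lemma 3 gives star-shapedness. Direct sums with an identity matrix show that $\Sigma_k\subseteq\Sigma_N$ for $k\le N$. Hence $\Sigma_N$ contains the curves $h_k$, and with them the regions $H_k$. $\Box$

\section{The boundary of the support}

\subsection{Hypocycloids}

The bound of \cite{RKPZ} holds for circulant unitary matrices. Near a primitive $N$-th root of unity this restriction can be removed.

\medskip

\noindent{\bf Theorem 6.} {\sl Let $N\ge3$. Every primitive $N$-th root of unity has a neighbourhood $V$ such that}
\begin{equation}
\Sigma_N\cap V=H_N\cap V .
\end{equation}

In Appendix \ref{app:cusp} we maximise and minimise the argument of the eigenvalue at a fixed modulus. The extremal matrices are locally unique up to phases, and this forces them to be circulant.

\subsection{Interpolation arcs}

Star-shapedness proves one half of problem (d) of \cite{ZKSS}: the region between the origin and any interpolation arc belongs to $\Sigma_N$. The arcs of the family (\ref{BN}) are not extremal, however.

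\medskip

\noindent{\bf Theorem 7.} {\sl Let $N\ge4$, $0<c<1$ and $c\ne1/2$. Every non-real eigenvalue of $B_N(c)$ is an interior point of $\Sigma_N$. Moreover, $\tilde G_4$ is a proper subset of $\Sigma_4$.}

\medskip

The proof is given in Appendix \ref{app:arc}. It shows that coupling the $2\times2$ block of $B_N(c)$ to a third state moves the eigenvalue to either side of the arc. Our answer to the conjecture (\ref{conj}) is therefore
\begin{equation}
\bigcup_{k=2}^NH_k\subseteq\Sigma_N^O=\Sigma_N^U\quad\text{for all }N,
\qquad\qquad \tilde G_4\subsetneq\Sigma_4^O=\Sigma_4^U .
\end{equation}

\section{Closing remarks}

Complex phases enlarge the class of transition matrices, but they produce no new eigenvalues. By Theorem 1 they do not enlarge the union of the $\epsilon$-pseudospectra of the operators $b(U)$ either. We have not found the whole boundary of $\Sigma_N$, and the following questions remain.

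\medskip

a) Is the $N$-hypocycloid the boundary of $\Sigma_N$ throughout the sector $|\arg\lambda|\le2\pi/N$? Theorem 6 shows this near the ends of the sector, but gives no explicit size for the neighbourhoods.

b) Which curve bounds $\Sigma_4$ between $i$ and $e^{2\pi i/3}$?

c) Is the entire spectrum of every unistochastic matrix also the spectrum of an orthostochastic one? Our argument treats one eigenvalue at a time.

\appendix

\section{Commuting pencils}\label{app:pencil}

Here we prove Lemma 4. Below, ``almost all'' means all but finitely many.

Let $\mathcal A$ be the commutative algebra generated by $X_1,X_2$ over the field $\R(t)$. It has finite dimension, and its elements are Hermitian for almost all real $t$. A sum of squares in $\mathcal A$ therefore vanishes only if every term does. It follows that $\mathcal A$ is a product of fields $\mathcal K_j$, none of which contains a square root of $-1$.

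The minimal polynomial of an element of $\mathcal K_j$ divides the characteristic polynomial of a Hermitian matrix. So it has only real roots for almost all real $t$. By the Cayley--Hamilton theorem, the components $\xi_j,\eta_j\in\mathcal K_j$ of $X_1,X_2$ are integral over $\R[t]$.

We need the following fact. It is contained in the proof of the main theorem of \cite{Ha}, and we repeat that argument for completeness.

\medskip

{\sl Each field $\mathcal K=\mathcal K_j$ has a basis over $\R(t)$ in which multiplication by any element integral over $\R[t]$ is a symmetric matrix with entries in $\R[t]$.}

\medskip

Let $\mathcal X$ be the compact Riemann surface of the field $\mathcal K(i)$, let $\sigma$ be its complex conjugation, and put $\mathcal X_0=\mathcal X\setminus t^{-1}(\infty)$. A primitive element of $\mathcal K$ separates the points of almost every fibre of $t$, and it is real on almost every real fibre. By continuity, $\sigma$ fixes every point over a real $t$.

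The fixed set of $\sigma$ is a smooth curve, whereas the preimage of the real axis has crossing branches at a ramification point. So there is no ramification over real $t$. The ramification divisor on $\mathcal X_0$ thus has the form $\mathcal R+\sigma\mathcal R$.

Subtract from $\mathcal R$ a multiple of a point at infinity to obtain a divisor of degree zero. Since the Jacobian is a divisible group, $\mathcal R=2Q+\dv f$ on $\mathcal X_0$ for some divisor $Q$ and some function $f$. Put $g=f\cdot\overline{f\circ\sigma}\in\mathcal K$ and
\[
\Lambda=\{a\in\mathcal K:\ \dv a\ge-Q-\sigma Q\text{ on }\mathcal X_0\}.
\]
This is a free $\R[t]$-module of full rank, stable under multiplication by integral elements. By Dedekind's theorem on the different, its dual for the trace form $\operatorname{Tr}(aa')$ is given by the condition
\[
\dv a'\ \ge\ Q+\sigma Q-\mathcal R-\sigma\mathcal R\ =\ -Q-\sigma Q-\dv g .
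\]
The dual is therefore $g^{-1}\Lambda$, and the form $\beta(a,a')=\operatorname{Tr}(aa'/g)$ is unimodular on $\Lambda$. It is positive at real $t$, because $g=|f|^2$ at the fixed points of $\sigma$.

By the theorem of Harder and Djokovi\'c \cite{Dj}, a unimodular symmetric form on a free $\R[t]$-module has an orthogonal basis with constant diagonal values. These values are positive here, so the basis can be made orthonormal. Multiplications are self-adjoint for $\beta$, which proves the fact.

\medskip

As a module over $\mathcal A\otimes_{\R}\C=\prod_j\mathcal K_j(i)$, the space $\C(t)^N$ is a direct sum of copies of the fields $\mathcal K_j(i)$, say $n_j$ copies of each. Let $S_1$ and $S_2$ be block diagonal, with $n_j$ copies of the symmetric matrices representing $\xi_j$ and $\eta_j$, respectively. They commute, and the pair $(S_1,S_2)$ is similar to $(X_1,X_2)$ over $\C(t)$. This gives the equality of the characteristic polynomials.

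It also gives $\|S_l(t)\|=\|X_l(t)\|=O(|t|)$ for real $t\to\infty$ and $l=1,2$. So the polynomial entries of $S_l$ have degree at most one. $\Box$

\section{Eigenvalues near a primitive root of unity}\label{app:cusp}

Here we prove Theorem 6. Let $\omega$ be a primitive $N$-th root of unity. By Corollary 2 we only have to show that the points of $\Sigma_N$ close to $\omega$ lie in $H_N$.

If $B$ is bistochastic and $Bx=\omega x$ with $x\neq0$, then $\sum_{jk}B_{jk}|x_k-\omega x_j|^2=0$. Hence $x_k=\omega x_j$ whenever $B_{jk}>0$. Following positive entries from a non-zero coordinate, we meet $N$ different values. After relabelling, $B$ is thus the cyclic shift $P$, with the simple eigenvalue $\omega$ and the eigenvector $v_j=\omega^j$.

By compactness it suffices to study unistochastic matrices close to $P$. Removing diagonal phases, we write them as $B(e^{iL}P)=B(e^{iL})P$, where $L$ is small, Hermitian and has zero diagonal. Let $\lambda(L)$ be the eigenvalue close to $\omega$. It is a real analytic function of $L$.

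Put $D=\diag(v)$ and $\Delta=D^\dagger LD-L$. Since $\Delta_{jk}=(\omega^{k-j}-1)L_{jk}$, the map $L\mapsto\Delta$ is a linear bijection of the Hermitian matrices with zero diagonal. The matrix $P$ is normal and $B(e^{iL})-\I=O(\|L\|^2)$, so
\[
\frac{\lambda}{\omega}=\frac1N\tr\big(e^{i(L+\Delta)}e^{-iL}\big)+O(\|L\|^4)
=1-\frac{\tr\Delta^2}{2N}-i\,\frac{\tr\Delta^3}{6N}+O(\|\Delta\|^4).
\]
Write $\Delta=\epsilon K$, with $K$ on the sphere $\mathcal S$ of Hermitian matrices with zero diagonal and $\tr K^2=1$. Then $-\ln|\lambda|=\epsilon^2a(\epsilon,K)$, where $a$ is analytic and $a(0,K)=1/(2N)$. In terms of the new variable $\delta=\epsilon\sqrt{a}$ we obtain
\begin{equation}
|\lambda|=e^{-\delta^2},\qquad \arg(\lambda/\omega)=-\delta^3g(\delta,K),
\end{equation}
where $g$ is analytic and $g(0,K)$ is a positive multiple of $\tr K^3$. The function $g$ is invariant under conjugation of $K$ by diagonal unitary matrices and by $P$. Indeed, the first operation does not change $B(e^{iL})P$, and the second one conjugates it by $P$.

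Consider first $\tr K^3$ on the larger sphere of all traceless Hermitian matrices with $\tr K^2=1$. A critical point has two distinct eigenvalues. If the larger one has multiplicity $n$, then $\tr K^3=(N-2n)/\sqrt{Nn(N-n)}$. The maximum is therefore attained exactly on the unitary orbit
\[
K_u=\frac{Nuu^\dagger-\I}{\sqrt{N(N-1)}},\qquad\|u\|=1 .
\]
The directions normal to this orbit are the traceless matrices $Z$ supported on $u^\perp$. Along them
\[
\frac{\tr(K_u+Z)^3}{[\tr(K_u+Z)^2]^{3/2}}
=\tr K_u^3-\Big(\frac{3}{\sqrt{N(N-1)}}+\frac32\tr K_u^3\Big)\tr Z^2+O(\|Z\|^3).
\]
So the Hessian is negative semidefinite, and its kernel is the tangent space of the orbit.

The orbit meets $\mathcal S$ in the torus $\mathcal T$ given by $|u_j|^2=1/N$ for all $j$. A tangent vector of the orbit with zero diagonal preserves every $|u_j|^2$ to first order, so it is tangent to $\mathcal T$. Hence $\mathcal T$ is the set of maxima of $g(0,\cdot)$ on $\mathcal S$, and the Hessian is negative definite in the directions normal to $\mathcal T$.

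Let $K_0\in\mathcal T$ correspond to $u=(1,\dots,1)/\sqrt N$. Let $\mathcal S_0$ consist of the elements of $\mathcal S$ orthogonal to the tangent space of $\mathcal T$ at $K_0$. Every point of $\mathcal S$ near $\mathcal T$ is conjugate, by a diagonal unitary matrix, to a point of $\mathcal S_0$ near $K_0$.

For small $\delta$ the maximum of $g(\delta,\cdot)$ is attained near $\mathcal T$, and hence at a point $K(\delta)\in\mathcal S_0$ near $K_0$. By the implicit function theorem, this point is the only critical point on $\mathcal S_0$ near $K_0$. Conjugation by $P$ is an isometry preserving $K_0$, $\mathcal S_0$ and $g$, so it fixes $K(\delta)$.

Thus $K(\delta)$ is circulant, and so are the corresponding matrices $L$ and $e^{iL}P$. By \cite{RKPZ} the eigenvalue lies in $H_N$. The same argument at $-K_0$ applies to the minimum of $g(\delta,\cdot)$.

On the circle $|\lambda|=e^{-\delta^2}$, all eigenvalues near $\omega$ therefore lie between two points of $H_N$. By (\ref{polar}), the arc between these points belongs to $H_N$. $\Box$

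\section{Deformations of the interpolation arcs}\label{app:arc}

Here we prove Theorem 7. Let $\lambda$ be a non-real eigenvalue of $B_N(c)$, and put $\xi=c/(\lambda-s)$. A right eigenvector is determined by its last coordinate, so the eigenspace is one-dimensional. The right and left eigenvectors are
\[
v=(\lambda,\dots,\lambda^{N-2},\xi,1),\qquad w=(\lambda^{N-3},\dots,\lambda,1,\xi,\lambda^{N-2}),
\]
and the eigenvalue equation reads $\lambda^{N-1}=s+c\xi$. The adjugate of $\lambda-B_N(c)$ is a non-zero multiple of $vw^T$.

Replace the block in rows $(N-2,N-1,N)$ and columns $(N-1,N,1)$ by the squared entries of the orthogonal matrix
\[
R=\exp\begin{bmatrix}0&0&k_1\\0&0&k_2\\-k_1&-k_2&0\end{bmatrix}
\begin{bmatrix}\sqrt{c'}&\sqrt{1-c'}&0\\-\sqrt{1-c'}&\sqrt{c'}&0\\0&0&1\end{bmatrix}.
\]
This gives an orthostochastic matrix $B(c',k)=B_N(c)+\delta B$, with $\delta B=O(|c'-c|+|k|^2)$.

The rows and columns of $\delta B$ sum to zero. In computing $w^T\delta B\,v$ we may therefore apply the substitution $x\mapsto(x-1)/(\xi-1)$ to the entries of $w$ and $v$, at the cost of the non-zero factor $(\xi-1)^2$. On the rows and on the columns of the block they become $(0,1,p')$ and $(1,0,p)$, respectively. By the eigenvalue equation,
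\[
p=s-\lambda,\qquad p'=1+\frac{c-s}{\lambda}.
\]
Now expand $\tr[\diag(0,1,p')\,R\diag(1,0,p)R^T]$ to second order in $k$. For some constant $\gamma\ne0$ we find that $F(z,c',k)=\gamma\det(z-B(c',k))$ satisfies
\begin{align*}
F(\lambda,c',k)&=c-c'+q(k)+O\big(|c'-c|^2+|c'-c||k|^2+|k|^3\big),\\
q(k)&=p'(c-p)\,k_1^2-\sqrt{cs}\,(2p'-1)\,k_1k_2+(p-s)(1-p')\,k_2^2 .
\end{align*}
The coefficient of $k_2^2$ equals $c-s$ and is real. The imaginary part of the coefficient of $k_1k_2$ is $2\sqrt{cs}\,(c-s)\im\lambda/|\lambda|^2$, which is not zero. Hence $\im q$ takes both signs.

By the implicit function theorem, $\re F=0$ can be solved for $c'=c'(z,k)$ near $(\lambda,0)$, and $c'(\lambda,k)=c+O(|k|^2)$. On this solution, at $z=\lambda$, we have $\im F=\im q(k)+O(|k|^3)$. This has opposite signs at two small vectors $k_\pm$. The signs persist for $z$ close to $\lambda$, so $F$ vanishes at some $k$ on the segment between $k_+$ and $k_-$. All such $z$ belong to $\Sigma_N$, which proves the first claim.

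\medskip

Now let $N=4$. The characteristic polynomial of $B_4(c)$ is
\[
(\lambda-1)(\lambda^3+c\lambda^2+c\lambda+2c-1).
\]
For $c=1/2$ it has the simple root $\lambda_0=(-1+i\sqrt7)/4$. We check that the half-line $\{r\lambda_0:r\ge1\}$ misses the compact set $H_2\cup H_3\cup H_4\cup\Gamma'$.

On $H_3$ one has $1+8\re z^3-6|z|^2-3|z|^4\ge0$, and at $\lambda_0$ this expression equals $-1/4$. On $H_4$ one has $|\re z|^{2/3}+|\im z|^{2/3}\le1$, while $(1/16)^{1/3}+(7/16)^{1/3}>1/3+2/3$. Both regions are star-shaped and $H_2$ is real, so only $\Gamma'$ remains.

Put $a=a_1$ in (\ref{Bprime}). Then $a_2a_3=a(1+a)$, and $(a_2+a_3)^2\ge4a_2a_3$ gives $-1\le a\le1/3$. The characteristic polynomial of $B'$, divided by $\lambda-1$, is
\[
\lambda^3+a^2\lambda^2+(a^2+2a^3)\lambda+\text{const}.
\]
If $r\lambda_0$ is a root, this cubic is divisible by $\lambda^2+r\lambda/2+r^2/2$. Comparing coefficients gives $r^2/4+ra^2/2=a^2+2a^3$. For $r\ge1$ this implies $a^2/2+2a^3\ge1/4$. That is impossible, because $a^2/2+2a^3\le7/54$ on $[-1,1/3]$.

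Let $\lambda(c)\in\Gamma$ be the branch through $\lambda_0$. At $c=1/2$ its logarithmic derivative is $2(\lambda_0+3)/(3\lambda_0-1)$, which is not real. So the argument of $\lambda(c)$ is not constant. We can thus choose $c$ near $1/2$ such that the half-line $\{r\lambda(c):r\ge1\}$ still misses $H_2\cup H_3\cup H_4\cup\Gamma'$, and also misses the finitely many eigenvalues of $B_4(0)$, $B_4(1/2)$ and $B_4(1)$.

The outermost point of $\tilde G_4$ on this half-line then belongs to $\Gamma$. By the first claim it is an interior point of $\Sigma_4$, so $\Sigma_4$ contains points beyond it. Since $\tilde G_4\subseteq\Sigma_4$ by Corollary 2, the inclusion is proper. $\Box$

\end{document}
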